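\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf Optimal stability for independent sets in powers of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be an independent set of density $(1-\epsilon)/r$ in $K_r^n$. We show that some maximum independent set differs from $J$ in at most an $\epsilon/(r-2)$ fraction of the vertices. This holds for all $r\ge3$, $n$ and $\epsilon$, and the constant is best possible for every $r$. For $r\ge 6$ we also determine, for all $n\ge 3$ and over the whole range of sizes, the exact trade-off between the size of $J$ and the number of its vertices outside the nearest maximum independent set.
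\end{abstract}

\noindent{\sc Keywords:} independent sets, weak product, stability, diversity, Fourier analysis.

\section{Introduction}

For $r\ge3$, let $G=K_r^n$ be the $n$th weak power of the complete graph. Its vertex set is $\Z_r^n$, and $x$ is adjacent to $y$ when $x_i\ne y_i$ for all $i$. We write $\mu$ for the uniform probability measure on $G$, and call a set of the form $\{x:x_i=a\}$ a \emph{star}. The maximum independent sets of $G$ are exactly the stars~\cite{GL}. The \emph{diversity} of a set $J$ is
$$\gamma(J)=\min\{\mu(J\setminus I): I\text{ is a star}\}.$$

Alon, Dinur, Friedgut and Sudakov~\cite{ADFS} proved that every independent set $J$ with $\mu(J)=\frac1r(1-\epsilon)$ satisfies $\mu(J\triangle I)\le M(r)\epsilon/r$ for some star $I$, where $M(r)$ depends only on $r$. Ghandehari and Hatami showed that $M(r)$ stays bounded as $r$ grows.

\begin{known}[\cite{GH}]\label{thA}
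Let $r\ge20$ and $0<\epsilon<10^{-9}$. If $J$ is independent in $K_r^n$ and $\mu(J)=\frac1r(1-\epsilon)$, then $\mu(J\triangle I)<40\epsilon/r$ for some star $I$.
\end{known}

The strongest result we know of is due to Brakensiek. Alon and Defant~\cite{AD} extended it, in a smaller range of $\epsilon$, to products of balanced complete multipartite graphs. Put $\eta=\log r/\log\frac r{r-1}$.

\begin{known}[\cite{Br}]\label{thB}
Let $r\ge3$. If $J$ is independent in $K_r^n$ and $\mu(J)=\frac1r(1-\epsilon)>\frac{3r-2}{r^3}$, then $\gamma(J)\le4\epsilon^\eta$.
\end{known}

The threshold here is the measure of the \emph{majority set}, which consists of the vertices with at least two zeros among $x_1,x_2,x_3$. This set has diversity $(r-1)/r^3$. Our first result needs no threshold, and shows that the best value of $M(r)$ is $r/(r-2)$.

\begin{theorem}\label{th1}
Let $r\ge3$, and let $J$ be any independent set of $G=K_r^n$. Write $\frac{|J|}{|G|}=\frac1r(1-\epsilon)$. Then there is a star $I$ with
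$$\frac{|J\triangle I|}{|G|}\le\frac{\epsilon}{r-2}.$$
Equivalently, $\mu(J)+(r-2)\gamma(J)\le\frac1r$. The majority set attains equality.
\end{theorem}

For $r\ge6$ more is true: making an independent set smaller than the majority set never allows a larger diversity.

\begin{theorem}\label{th2}
Let $r\ge6$. Every independent set $J$ of $K_r^n$ satisfies $\gamma(J)\le\frac{r-1}{r^3}$.
\end{theorem}

Together with a known isoperimetric inequality, this gives the exact trade-off. Let $N(A)$ be the set of vertices with a neighbour in $A$. Given a vector $y$, replace its nonzero entries by $1$ and read the result as a binary number, most significant digit first. Let $L_k$ be the set of vectors for which this number is less than $k$. For $n\ge3$ and $0\le k\le2^{n-3}$, take $L_k\subseteq\Z_r^{n-1}$ and define
$$E_k=\{(0,y):y\notin N(L_k)\}\cup\{(a,y):a\ne0,\ y\in L_k\}.$$
Thus $E_0$ is a star and $E_{2^{n-3}}$ is the majority set.

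\begin{corollary}\label{cor}
Let $n\ge3$. The sets $E_k$ are independent, and $\gamma(E_k)=\frac{r-1}r\mu(L_k)$. If $r\ge6$, then for every $0\le\alpha\le\frac1r$,
$$\max\{\gamma(J): J\text{ independent in }K_r^n,\ \mu(J)\ge\alpha\}=\max\{\gamma(E_k):\mu(E_k)\ge\alpha\}.$$
For $r=3,4,5$ the same holds when $\frac{3r-2}{r^3}\le\alpha\le\frac1r$.
\end{corollary}

\begin{remark}
For sets of measure greater than $(3r-2)/r^3$, these statements can be extracted from the arguments of~\cite{Br,AD}. The new content concerns the independent sets that are no larger than the majority set, to which those stability theorems do not apply. Theorem~\ref{th2} is false for $r=3$, and we have not been able to decide it for $r=4,5$; see Section~\ref{future}.
\end{remark}

Theorem~\ref{th2} is the analogue for $K_r^n$ of the maximum diversity problem for intersecting families of $k$-subsets of an $n$-set~\cite{Ku,Hu,FW}. Zhang~\cite{Zh} recently solved that problem for $n\ge\max(4k,6000)$. We do not use his theorem, and it does not transfer directly: passing from $\Z_r^n$ to set systems, as we do in Section~\ref{transferproof}, can decrease the diversity.

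We prove Theorem~\ref{th1} by bounding this loss with a spectral inequality, and then following the resulting set system as its bias grows from $1/r$ to $1/2$. The second step adapts the method of~\cite{Zh}. Theorem~\ref{th2} is proved inside $\Z_r^n$. We show that the first Fourier level of a counterexample forces more weight on the second level than independence permits.

Section~\ref{background} collects the tools, Section~\ref{main} contains the proofs, and Section~\ref{future} discusses what remains open.

\section{Background}\label{background}

Throughout the paper $z_+=\max(z,0)$ and
$$p=\frac1r,\quad q=1-p,\quad s=r-1,\quad\lambda=\frac1s=\frac pq,\quad\tau(t)=3t^2-2t^3,\quad\tau=\tau(p).$$
Note that $q^\eta=p$ and $\tau+(r-2)p^2q=p$.

We use products of two kinds of factors. The first is $\Z_r$ with the uniform measure, where distinct elements are adjacent. The second is $\{0,1\}$ with the measure $\mu_t$ giving mass $t\le1/2$ to $1$, where two elements are adjacent unless both equal $1$. If a factor $\Z_r$ occurs, we always take $t=p$. Two points of a product are adjacent if they are adjacent in every coordinate. A point may be adjacent to itself, as the single point of the empty product is. Sets $A$ and $B$ are \emph{separated} if no point of $A$ is adjacent to a point of $B$, and $A$ is \emph{independent} if it is separated from itself. In $\{0,1\}^N$ these are the cross-intersecting pairs and the intersecting families. A \emph{section} of a set is obtained by fixing some coordinates, and is measured in the product of the remaining factors.

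Every function on such a product has an orthogonal expansion $f=\sum_Sf_S$, where $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. On $\Z_r^n$, $f_S$ is the part of the Fourier expansion whose characters have support $S$. The weight of the $k$th level is $W_k=\sum_{|S|=k}\|f_S\|_2^2$.

Consider the random step which, independently in each coordinate, moves an element of $\Z_r$ to a uniformly random different element, moves the bit $1$ to $0$, and moves the bit $0$ to $1$ with probability $t/(1-t)$. Its operator $T$ is self-adjoint, and (see~\cite{ADFS,Fr})
\begin{equation}\label{operator}
Tf_S=\Big(\frac{-t}{1-t}\Big)^{|S|}f_S,\qquad\langle f,Tg\rangle=0\ \text{ if $f$ and $g$ have separated supports}.
\end{equation}
For separated sets of measures $\alpha,\beta$, Cauchy--Schwarz gives $\alpha\beta\le\frac t{1-t}\sqrt{\alpha(1-\alpha)\beta(1-\beta)}$. Hence
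\begin{equation}\label{hoffman}
\text{one of any two separated sets has measure at most }t.
\end{equation}

For an increasing family $\F\subseteq\{0,1\}^N$, let $\Inf_i(\F)=\mu_t(\F\mid x_i=1)-\mu_t(\F\mid x_i=0)$. If $h(t)=\mu_t(\F)$, then Parseval's identity and Russo's formula give, for the indicator of $\F$,
\begin{equation}\label{russo}
W_0=h^2,\quad W_1=t(1-t)\sum_i\Inf_i(\F)^2,\quad\sum_kW_k=h,\quad\sum_kkW_k=t(1-t)h'.
\end{equation}

Finally we need the vertex isoperimetric inequality in $K_r^n$. Part (i) below is from~\cite{Br}. Part (ii) is the solution of the recursion in \cite[Theorem 1.4]{AD}.

\begin{known}[\cite{Br,AD}]\label{iso}
Let $r\ge3$ and $A\subseteq\Z_r^n$.
\begin{itemize}
\item[(i)] $\mu(N(A))\ge\Phi(\mu(A))$, where $\Phi:[0,1]\to[0,1]$ is a nondecreasing function, depending only on $r$, with $\Phi(z)\ge z^{1/\eta}$, $\Phi(pz)=q\Phi(z)$ and $\Phi(p+qz)=q+p\Phi(z)$.
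\item[(ii)] If $\mu(A)>\mu(L_{k-1})$, then $\mu(N(A))\ge\mu(N(L_k))$.
\end{itemize}
\end{known}

The bound $\Phi(z)\ge z^{1/\eta}$ implies, for $k\ge1$,
\begin{gather}
\Phi(z)\ge s^kz\quad\text{if }z\le p^k,\label{iso1}\\
\mu(A)\le\lambda^k\delta\quad\text{if $A,B$ are separated, }\mu(B)\ge1-\delta\text{ and }\delta\le q^k.\label{iso2}
\end{gather}
Let $C,D\subseteq\Z_r^n$ be separated and let $I=\{x_i=a\}$. Some section of $C$ at a value $x_i\ne a$ has measure at least $\mu(C\setminus I)/q$, and it is separated from the section of $D$ at $x_i=a$. Therefore
\begin{equation}\label{iso3}
\mu(D)\le p-p\,\Phi\big(\mu(C\setminus I)/q\big)+\mu(D\setminus I).
\end{equation}

\section{Main results}\label{main}

We measure diversity by its excess over that of the majority set. For $J\subseteq\Z_r^n$ and $\F\subseteq\{0,1\}^N$, define $\theta(J)$ and $\theta(\F)$ by
$$\gamma(J)/q=p^2+pq\,\theta(J),\qquad\min_i\mu_p(\F\mid x_i=0)=p^2+pq\,\theta(\F).$$
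Theorem~\ref{th1} rests on two lemmas. The first proves it for set systems with positive excess, with about a factor of two to spare. The second shows that passing to set systems costs no more than this factor.

\begin{lemma}\label{biased}
Let $\F\subseteq\{0,1\}^N$ be increasing and intersecting, with $\theta=\theta(\F)>0$. If $r\ge4$ or $\theta\ge\frac17$, then $\tau-\mu_p(\F)\ge2(r-2)pq^2\theta$. If $r=3$, then $\tau-\mu_p(\F)\ge\frac74pq^2\theta$.
\end{lemma}

\begin{lemma}\label{transfer}
Let $J\subseteq\Z_r^n$ be independent, with $\theta(J)>0$ and $\mu(J)+(r-2)\gamma(J)>p$. Then there is an increasing intersecting family $\F\subseteq\{0,1\}^{rn}$ with $\mu_p(\F)\ge\mu(J)$ and $\theta(\F)\ge\frac12\theta(J)$. Moreover, if $r=3$ and $\theta(\F)<\frac17$, then $\theta(\F)\ge\frac47\theta(J)$.
\end{lemma}

The combinatorial input to Theorem~\ref{th2} is the following.

\begin{lemma}\label{pair}
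Let $r\ge6$, and let $J\subseteq\Z_r^n$ be independent with $\gamma(J)>p^2q$. If $I_1$ and $I_2$ are stars in different coordinates, then
$$\min\{\mu(J\cap I_1\setminus I_2),\ \mu(J\cap I_2\setminus I_1)\}\le pq\tau.$$
\end{lemma}

The three lemmas are proved in Sections~\ref{biasedproof}--\ref{pairproof}. We first derive our results from them.

\begin{proof}[Proof of Theorem~\ref{th1}]
The two forms of the theorem are equivalent because $\mu(J\triangle I)=p-\mu(J)+2\mu(J\setminus I)$ for every star $I$. Write $\gamma=\gamma(J)$. If $\gamma\le p^2q$, then (\ref{iso3}) and (\ref{iso1}) give
$$\mu(J)\le p-ps^2\gamma/q+\gamma=p-(r-2)\gamma.$$
So a counterexample $J$ has $\theta(J)>0$, and its defining inequality $\mu(J)+(r-2)\gamma>p$ reads
$$\tau-\mu(J)<(r-2)pq^2\theta(J).$$
Take $\F$ from Lemma~\ref{transfer}. In each case Lemma~\ref{biased} gives $\tau-\mu_p(\F)\ge(r-2)pq^2\theta(J)$, which contradicts $\mu_p(\F)\ge\mu(J)$.
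\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Suppose that $\gamma=\gamma(J)>p^2q$. By Theorem~\ref{th1}, $\mu(J)<\tau<3p^2$. Put $m=r-2\ge4$.

Consider the functions $f:G\to[0,1]$ that are supported on $J$ and satisfy $\int_{G\setminus I}f\ge\gamma$ for every star $I$. Choose one for which $\alpha=\int f$ is minimum, and let $\nu=f/\alpha$. Write $\rho=p+qu$ for the maximum of $\int_I\nu$ over all stars, and call the stars attaining it \emph{heavy}. Since $\alpha(1-\rho)\ge\gamma$ and $1-\rho=q(1-u)$, we have
\begin{equation}\label{alpha}
\|\nu\|_2^2\le\frac1\alpha<r^2(1-u),\qquad0\le u<\frac23.
\end{equation}
Every point in the support of $f$ lies outside some heavy star, for otherwise $f$ could be decreased at that point. So there are at least $1/(1-\rho)$ heavy stars. Let $u_*=m/(2s)$. If $u>u_*$, that is, if $\rho>1/2$, there are thus at least three heavy stars. No two of them are disjoint, so they lie in different coordinates.

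Let $W_k$ be the level weights of $\nu$. By (\ref{operator}), $\sum_k(1+s^3(-\lambda)^k)W_k=\|\nu\|_2^2$. The coefficients for $k=0,1,2$ are $r(s^2-s+1)$, $-rm$ and $r$, and the others are nonnegative. As $W_0=1$, (\ref{alpha}) gives
\begin{equation}\label{levels}
m^2-1+ru-mW_1+W_2<0.
\end{equation}

We bound $W_2$ from below. Put $g_i=\nu_{\{i\}}$, $w_i=\|g_i\|_2^2$, $\ell=\sum_ig_i$, and
$$R=\sum_{i<j}\big\|\nu_{\{i,j\}}-\tfrac23g_ig_j\big\|_2^2.$$
Since $\nu$ is a probability density, $\langle\nu,\ell^2\rangle\ge\langle\nu,\ell\rangle^2=W_1^2$. Also $\langle\nu,g_i^2\rangle=w_i+\int g_i^3$. Expanding $R$, we get
\begin{align}
W_2&=R+\frac23\sum_{i\ne j}\langle\nu,g_ig_j\rangle-\frac29\sum_{i\ne j}w_iw_j\notag\\
&\ge R+\frac49W_1^2-\frac23W_1-\sum_i\Big(\frac23\int g_i^3-\frac29w_i^2\Big).\label{second}
\end{align}
Fix $i$ and write $\max g_i=sv$, so that $0\le v\le u$. The other $s$ values of $g_i$ sum to $-sv$, whence $w_i\ge sv^2$. Integrating $(g_i-sv)(g_i+v)^2\le0$ gives $\int g_i^3\le(s-2)vw_i+sv^3\le mvw_i$. Hence the $i$th term of the last sum in (\ref{second}) is at most
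$$w_i\big(\tfrac23mv-\tfrac29sv^2\big)\le w_i\big(\tfrac23mu-\tfrac29su^2\big),$$
because the bracket is increasing on $[0,1]$. With $Q(u)=3m+2+2mu-\frac23su^2$, it follows that
$$W_2-mW_1\ge R+\frac49W_1^2-\frac13Q(u)W_1\ge R-\frac{Q(u)^2}{16}.$$
So (\ref{levels}) implies
\begin{equation}\label{goal}
F(u)+16R<0,\qquad\text{where }F(u)=16(m^2-1+ru)-Q(u)^2.
\end{equation}
We show that this is impossible. Since $m^2/s\le m-\frac45$, we have $Q(u_*)=3m+2+\frac{5m^2}{6s}\le4m+\frac23$. Also $ru_*\ge\frac m2+\frac25$. Thus $F(u_*)\ge\frac83m-\frac{48}5-\frac49>0$.

\medskip\noindent{\bf Case 1:} $u\le u_*$. On $[0,u_*]$ we have $Q\ge14$ and $Q'\ge\frac43m$, so $F'=16r-2QQ'<0$. Hence $F(u)\ge F(u_*)>0$, contrary to (\ref{goal}).

\medskip\noindent{\bf Case 2:} $u>u_*$. On $[u_*,\frac23]$ we have $0<Q'\le\frac43m$ and $Q\le\frac{109m+46}{27}\le\frac92m$. Hence
\begin{equation}\label{loss}
F(u)\ge-12m^2(u-u_*).
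\end{equation}
After relabelling, the stars $I_i=\{x_i=0\}$, $i=1,2,3$, are heavy. Let $Y_i=(1_{I_i}-p)/q$, so that $\|Y_i\|_2^2=1/s$ and $\langle g_i,Y_i\rangle=\langle\nu,Y_i\rangle=u$. For distinct $i,j\le3$, the integrals of $\nu$ over $I_i\setminus I_j$ and $I_j\setminus I_i$ have a common value $\varphi$. By Lemma~\ref{pair} and (\ref{alpha}), $\varphi\le pq\tau/\alpha\le pq(3-2p)(1-u)$. Therefore
$$\langle\nu,Y_iY_j\rangle=u-\frac{\varphi-pq(1-u)}{q^2}\ge u-2p(1-u).$$
So the inner product of $\nu_{\{i,j\}}-\frac23g_ig_j$ with the unit vector $sY_iY_j$ is at least
$$\psi(u)=s\big(u-2p(1-u)-\tfrac23u^2\big).$$
Now $\psi(u_*)=\frac m2-1-\frac{m^2}{6s}\ge\frac{5m-13}{15}>0$, and
$$\frac{\psi(u)-\psi(u_*)}{u-u_*}=s+2q-\frac23s(u+u_*)\ge s+\frac53-\frac49s-\frac m3=\frac{2m+20}9.$$
Using the three pairs $\{i,j\}$ and the inequality $(A+B)^2\ge4AB$, we obtain
$$16R\ge48\psi(u)^2\ge\frac{192}{135}(10m^2+74m-260)(u-u_*)\ge14m^2(u-u_*).$$
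With (\ref{loss}), this contradicts (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The points of $E_k$ outside the star $E_0$ satisfy $x_2=x_3=0$, and by construction they have no neighbour in $E_k\cap E_0$. So $E_k$ is independent. We have $\mu(E_k\cap E_0)\ge p(1-q^2)=p^2+p^2q$, while every other star meets $E_k$ in measure at most $p^2+p^2q$. Hence $\gamma(E_k)=q\mu(L_k)$.

Let $J$ be independent with $\mu(J)\ge\alpha$. Then $\gamma(J)\le p^2q$, by Theorem~\ref{th2} if $r\ge6$ and by Theorem~\ref{th1} if $\alpha\ge\tau$. So the least $k$ with $q\mu(L_k)\ge\gamma(J)$ is at most $2^{n-3}$. Let $I$ be a star with $\mu(J\setminus I)=\gamma(J)$. Arguing as for (\ref{iso3}), but with Theorem~\ref{iso}(ii), we get $\mu(J\cap I)\le p(1-\mu(N(L_k)))$. Thus $\mu(E_k)\ge\mu(J)\ge\alpha$ and $\gamma(E_k)\ge\gamma(J)$.
\end{proof}

\subsection{Proof of Lemma~\ref{biased}}\label{biasedproof}

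The next claim is a product-measure form of \cite[Lemma 2.2]{Zh}. The idea of applying it both to a family and to its smallest section is also taken from~\cite{Zh}. We write $\bar t=1-t$.

\begin{claim}\label{growth}
Let $h(t)$ be the $\mu_t$-measure of an increasing intersecting family. If at some $0<t\le\frac12$ all its influences are at most $H$, then
$$\bar t\,(t+H)\,h'\ge(3-t)h+\frac{1-3t}{t^2}h^2.$$
\end{claim}

\begin{proof}
Let $e_k=\bar t(-t/\bar t)^{k-2}+k-3+t$. Then $e_0=(1-3t)/t^2$, $e_1=-1/t$, $e_2=e_3=0$, and $e_k\ge0$ for $k\ge4$. By (\ref{operator}) and (\ref{russo}),
$$t\bar th'-(3-t)h=\sum_ke_kW_k\ge\frac{1-3t}{t^2}h^2-\bar t\sum_i\Inf_i^2.$$
Finally $\sum_i\Inf_i^2\le H\sum_i\Inf_i=Hh'$.
\end{proof}

For $p\le t\le\frac12$, let $d_i(t)=\mu_t(\F\mid x_i=0)$, and write
$$d(t)=\min_id_i(t)=t^2+t\bar t\,a(t).$$
Thus $a(p)=\theta$. The sections at $x_i=0$ are intersecting, so $d\le t$ and $a\le1$ by (\ref{hoffman}).

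\begin{claim}\label{excess}
For $p\le t\le\frac12$ we have $a(t)\ge\theta\,(r-1)\sqrt r\;t^{3/2}/\bar t$.
\end{claim}

\begin{proof}
Near all but finitely many $t$, the function $d$ coincides with one polynomial $d_i$. Fix such $t$ and $i$, and let $\mathcal B$ be the section of $\F$ at $x_i=0$. For $j\ne i$, let $\F_{01}$ and $\F_{10}$ be the sections at $(x_i,x_j)=(0,1)$ and $(1,0)$. They are separated, and $d_i\le d_j$ means that $\mu_t(\F_{01})\le\mu_t(\F_{10})$. By (\ref{hoffman}), $\mu_t(\F_{01})\le t$, so
$$\Inf_j(\mathcal B)=\frac{\mu_t(\F_{01})-d}{\bar t}\le t(1-a).$$
Claim~\ref{growth}, applied to $\mathcal B$, now reads $(2-a)d'\ge(t+\bar ta)\big(4+\frac{1-3t}ta\big)$. Substituting $d'=2t+(1-2t)a+t\bar ta'$ gives
$$(2-a)\,t\bar t\,a'\ge(3-t)a+\frac{1-3t+t^2}ta^2=(2-a)\frac{3-t}2a+\frac{\bar t(2-t)}{2t}a^2.$$
Hence $a'\ge\frac{3-t}{2t\bar t}a$, so $a\bar t\,t^{-3/2}$ is nondecreasing. Its value at $p$ is $\theta(r-1)\sqrt r$.
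\end{proof}

Now let $h=\mu_t(\F)$ and $\Delta=t\bar ta>0$, and note that $h-\Delta\ge t^2$ and $h\le t$. We have $\Inf_i(\F)=(h-d_i)/t\le(h-d)/t$. So Claim~\ref{growth} gives
$$h'\ge\frac h{h-\Delta}\Lambda(h),\qquad\text{where }\Lambda(z)=\frac{t(3-t)}{\bar t}+\frac{1-3t}{t\bar t}z.$$
The function $\Lambda$ is positive on $[0,t]$, and $\Lambda(\tau(t))=6t\bar t=\tau'(t)$. Its slope is the logarithmic derivative of $t\bar t^{\,2}$. Hence $\xi=(h-\tau(t))/(t\bar t^{\,2})$ satisfies
$$\xi'=\frac{h'-\Lambda(h)}{t\bar t^{\,2}}\ge\frac\Delta{t\bar t^{\,2}}\cdot\frac{\Lambda(h)}{h-\Delta}\ge0.$$
As $\xi(\frac12)\le0$, we get $h\le\tau(t)\le t$ on the whole interval. The function $\frac{\Lambda(z)}{z-\Delta}=\frac{\Lambda(z)}z\cdot\frac z{z-\Delta}$ is decreasing on $(\Delta,t]$, so we may replace $h$ by $\tau(t)$ in the lower bound for $\xi'$. Integrating,
\begin{equation}\label{integral}
\frac{\tau-\mu_p(\F)}{pq^2}=-\xi(p)\ge\int_p^{1/2}\frac{6a}{t(3-2t)-\bar ta}\,dt\ge\int_p^{1/2}\frac{6a}{t(3-2t)}\Big(1+\frac{\bar ta}{t(3-2t)}\Big)dt.
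\end{equation}
By Claim~\ref{excess}, the last integral is at least $(r-1)\sqrt r\,\kappa_r\theta$, where
$$\kappa_r=\int_{1/r}^{1/2}\frac{6\sqrt t\,dt}{(1-t)(3-2t)}=12\Big[\artanh\sqrt t-\sqrt{3/2}\,\artanh\sqrt{2t/3}\Big]_{1/r}^{1/2}.$$
This formula gives $\kappa_3>0.519$, and $\kappa_r\ge\kappa_4>0.678$ for $r\ge4$.

For $r\ge4$ we have $(r-1)\sqrt r>2.98(r-2)$. This is checked directly for $r\le8$ and is obvious for $r\ge9$. Since $2.98\times0.678>2$, the lemma follows in this case.

For $r=3$ we have $2\sqrt3\,\kappa_3>1.79$, and by Claim~\ref{excess} the last bracket in (\ref{integral}) is at least $1+\frac67\theta$. So (\ref{integral}) is at least $1.79(1+\frac67\theta)\theta$. This exceeds $\frac74\theta$, and it exceeds $2\theta$ when $\theta\ge\frac17$. \qed

\subsection{Proof of Lemma~\ref{transfer}}\label{transferproof}

Starting from $J^{(0)}=J$, we replace the factors $\Z_r$, one at a time, by blocks of $r$ bits of bias $p$. At step $i$, regard the independent set $J^{(i-1)}$ as a subset of $\Z_r\times X$, where $X$ is the product of the other current factors. Let $B$ be the set of $v\in X$ such that $(a,v)\in J^{(i-1)}$ for at least two values of $a$. Let $P_a$ be the set of $v$ for which $a$ is the only such value. Independence implies that
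\begin{equation}\label{parts}
\text{two adjacent points of }B\cup\textstyle\bigcup_aP_a\text{ (possibly equal) lie in the same }P_a.
\end{equation}
Define
$$J^{(i)}=\{(z,v)\in\{0,1\}^{\Z_r}\times X:\ v\in B,\text{ or }v\in P_a\text{ and }z_a=1\text{ for some }a\}.$$
By (\ref{parts}), $J^{(i)}$ is independent. For each $v$, the section of $J^{(i)}$ at $v$ has at least the measure of the section of $J^{(i-1)}$ at $v$. So the step does not decrease the measure, even after conditioning on any of the other coordinates. Let $\F$ be the increasing family generated by $J^{(n)}$. It is intersecting, and $\mu_p(\F)\ge\mu(J)$.

Fix a step $i$, and put
$$\beta=\mu(B),\quad\pi=\sum_a\mu(P_a),\quad\pi'=\pi-\max_a\mu(P_a),\quad d=\beta+\lambda\pi',\quad e=\beta+p\pi'.$$
Conditioning $J^{(i-1)}$ on $x_i\ne a$, for the $a$ with the largest $P_a$, shows that $d\ge\gamma(J)/q$. Also $\beta+p\pi=\mu(J^{(i)})\ge\mu(J)$. So the hypotheses give
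\begin{equation}\label{hyp}
d>p^2,\qquad\beta+p\pi+(r-2)qd>p.
\end{equation}
Each bit $z_a$ created at this step satisfies $\mu_p(\F\mid z_a=0)\ge e$. Note also that for $r=3$ we have $p^2+pq/7=1/7$. Applied to the step that creates the bit defining $\theta(\F)$, the following claim therefore proves the lemma.

\begin{claim}\label{half}
We have $e-p^2\ge\frac12(d-p^2)$. If $r=3$ and $e<\frac17$, then $e-p^2\ge\frac47(d-p^2)$.
\end{claim}

We may assume $\pi>0$, since otherwise $e=d$. Put
$$U=1-r\beta,\qquad V=1+(s^2-1)\beta,\qquad\sigma=(\pi-2\pi')_+.$$
By (\ref{hoffman}), $\beta+p\pi\le p$, so $0<\pi\le U\le1\le V$. We first show that the sets $P_a$ cannot be both large and balanced.

\begin{claim}\label{spectral}
$\displaystyle\frac{s\pi^2}U\le\pi+\frac{(s-1)\sigma^2}V$.
\end{claim}

\begin{proof}
There are complex numbers $\zeta_a$ of modulus $1$ with $\sum_a\zeta_a\mu(P_a)=\sigma$. Indeed, if $\sigma>0$ take $1$ for the largest set and $-1$ for the others. If $\sigma=0$, the numbers $\mu(P_a)$ are the side lengths of a closed, possibly degenerate, polygon. For real $c,c'$, let
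$$f=\sum_a1_{P_a}+c1_B,\qquad g=\sum_a\zeta_a1_{P_a}+c'1_B.$$
By (\ref{parts}), $\langle f,Tf\rangle=\sum_a\langle1_{P_a},T1_{P_a}\rangle=\langle g,Tg\rangle$. On functions of mean zero the eigenvalues of $T$ lie in $[-\lambda,\lambda^2]$. Hence
$$(1+\lambda)(\pi+c\beta)^2-\lambda(\pi+c^2\beta)\le(1-\lambda^2)(\sigma+c'\beta)^2+\lambda^2(\pi+c'^2\beta).$$
With $c=r\pi/U$ and $c'=-(s^2-1)\sigma/V$, this becomes
$$(1+\lambda)\pi^2/U\le\lambda(1+\lambda)\pi+(1-\lambda^2)\sigma^2/V.$$
Divide by $\lambda(1+\lambda)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{half}]
Write $\beta=p^2(1-b)$, $\pi'=pqy$ and $\omega=q-p$. Then
$$d-p^2=p^2(y-b),\quad e-p^2=p^2(qy-b),\quad U=q+pb,\quad V=2q-\omega b=2U-b,$$
and (\ref{hyp}) says that
$$y>b,\qquad\pi>\pi_*(y):=2pq+pb-q\omega(y-b).$$
The first assertion is that $\omega y\ge b$. Suppose not. Then $0<b<y<b/\omega$, and $\pi>\pi_*(b/\omega)=pV$.

\medskip\noindent{\bf Case 1:} $\sigma=0$. By Claim~\ref{spectral}, $\pi\le\lambda U$. So $pV<\lambda U$, which simplifies to $q\omega<(p+q\omega)b$. On the other hand $\pi'\le q\pi$, so $y\le\pi/p\le1+\lambda b$. Hence $\pi_*(1+\lambda b)<\lambda U$, that is,
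$$2pq+pb-q\omega+\omega^2b<p+p\lambda b.$$
This simplifies to $(p+q\omega)b<q\omega$, a contradiction.

\medskip\noindent{\bf Case 2:} $\sigma>0$. Since $\sigma^2\le\sigma\pi$, Claim~\ref{spectral} gives
$$\frac{s\pi}U-1-\frac{(s-1)(\pi-2pqy)}V\le0.$$
The left side increases with $\pi$, so it stays nonpositive when $\pi$ is replaced by $\pi_*(y)$. It is then an affine function of $y$. Its values at $y=b$ and $y=b/\omega$ are $q\omega b/U$ and $qb^2/(UV)$. Both are positive, a contradiction.

\medskip
For the second assertion let $r=3$. Put $c=y/3-b/2$, so that $e=\frac19+\frac29c$ and $0<c<\frac17$. We have shown that $y\ge3b$. If the assertion fails, then $2y<9b$, which gives $b>0$ and $y>\frac92c$. We also have $U\ge\frac23$ and
$$0<\pi_*:=\pi_*(y)=\tfrac23(U-c)\le\tfrac13V\le\tfrac49.$$
Claim~\ref{spectral} says that the inequality $2/U\le w+(1-2\pi'w)_+^2/V$ holds at $w=1/\pi$. It fails at $w=0$, and its right side is convex in $w$. So it holds at $w=1/\pi_*>1/\pi$. Multiplying by $\pi_*$ and using $2\pi'=\frac49y$, we get
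$$\frac43-2c\le\frac{2\pi_*}U\le1+\frac13(1-y)_+^2\le1+\frac13\Big(1-\frac92c\Big)^2.$$
Thus $c\ge\frac4{27}>\frac17$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{pair}}\label{pairproof}

The plan follows \cite[Claim 2.1]{Zh}, where it is credited in part to Frankl and Wang: we find a third star, and then compare $J$ with the majority set. The third star comes from the next claim, an analogue for $K_r^n$ of a theorem of Frankl and Kupavskii~\cite{FK}. Its proof uses the gap argument of~\cite{Br} and standard facts about shifting~\cite{Fs}.

\begin{claim}\label{cross}
Let $r\ge6$, and let $C,D\subseteq\Z_r^n$ be separated sets, each of measure greater than $\tau$. Then some star $I$ satisfies $\mu(C\setminus I)<qp^3$ and $\mu(D\setminus I)<qp^3$.
\end{claim}

\begin{proof}
Call such a star \emph{good}, and put $z_*=p^2+p^2q=p(1-q^2)$. We first show that
\begin{equation}\label{gap}
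\text{if $I$ is not good, then }\mu(C\setminus I)>qz_*\text{ and }\mu(D\setminus I)>qz_*.
\end{equation}
Let $\Psi(z)=p-p\Phi(z)+qz$. On $[p^3,p^2]$ it is bounded by the convex function $p-pz^{1/\eta}+qz$, which equals $\tau$ at both ends. For $z=p^2+pqw$ with $0\le w\le p$, Theorem~\ref{iso}(i) and (\ref{iso1}) give $\Psi(z)=\tau-p^2q(\Phi(w)-sw)\le\tau$. So $\Psi\le\tau$ on $[p^3,z_*]$. Let $c=\mu(C\setminus I)/q$ and $d=\mu(D\setminus I)/q$, where by symmetry $c\ge d$. As $I$ is not good, $c\ge p^3$. By (\ref{iso3}),
$$\tau<p-p\Phi(c)+qd\le\Psi(c),$$
so $c>z_*$. If $d\le z_*$, the middle term would be at most $\Psi(z_*)\le\tau$. This proves (\ref{gap}).

Suppose that no star is good. Let $I,I'$ be stars, and let $\phi$ be a map exchanging them, which either swaps two symbols in one coordinate or swaps two coordinates. The \emph{move} from $I'$ to $I$ replaces each $x\in C\cap I'\setminus I$ with $\phi(x)\notin C$ by $\phi(x)$, and does the same for $D$.

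A move cannot make $I$ good. Otherwise $\mu(C\setminus(I\cup I'))<qp^3$, since this part of $C$ is unchanged. By (\ref{gap}), before the move we had
$$\mu(C\cap I'\setminus I)>q(z_*-p^3)=2p^2q^2>p^2,$$
and likewise $\mu(D\cap I\setminus I')>p^2$. Fixing the one or two coordinates that define $I$ and $I'$, we find separated sections of $C$ and $D$, each of measure greater than $p$. This contradicts (\ref{hoffman}).

First apply the moves from $\{x_i=a\}$ to $\{x_i=0\}$. They keep $C$ and $D$ separated. Indeed, suppose that a new point $x$ of $C$ is adjacent to a point $y$ of the new $D$. Then $y_i\ne0$, so $y$ is old. If $y_i\ne a$, then $\phi(x),y$ were adjacent points of $C,D$ before the move. If $y_i=a$, then $y$ was not moved, and $\phi(x),\phi(y)$ were such points. Only the star $\{x_i=0\}$ gains points, so no star becomes good.

Each nontrivial move increases the total number of zeros. So eventually $C$ and $D$ are closed under replacing an entry by $0$. Then any $x\in C$ and $y\in D$ have a common zero: otherwise, setting $x_i=0$ wherever $y_i\ne0$ produces a neighbour of $y$. Thus the zero sets of the points of $C$ and $D$ form cross-intersecting families $\mathcal C$ and $\mathcal D$. Enlarge $C$ and $D$ to all points whose zero sets lie in $\mathcal C$ and $\mathcal D$, respectively. They are still separated, and still no star is good.

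Next apply the moves from $\{x_j=0\}$ to $\{x_i=0\}$ for $i<j$. These are the usual shifts of $\mathcal C$ and $\mathcal D$, so they preserve cross-intersection. No star $\{x_k=0\}$ with $k\ne i$ gains points. A star $\{x_k=a\}$ with $a\ne0$ contains at most a $1/s$ fraction of $C$, and so is not good. We therefore end with shifted families and no good star.

For $S\in\mathcal C$ and $S'\in\mathcal D$ there is a $j$ with $|S\cap[j]|+|S'\cap[j]|>j$, since otherwise $S$ could be shifted into the complement of $S'$. To a set avoiding $1$, associate the walk which for $j=2,3,\dots,n$ steps up if $j$ is in the set and down if it is not. If $S$ and $S'$ both avoid $1$, the maximum heights of their walks sum to at least $4$. So in one of the two families, all members avoiding $1$ have walks reaching height $2$. A walk stepping up with probability $p$ does this with probability at most $\lambda^2$, and $\lambda^2<z_*$ for $r\ge6$. This contradicts (\ref{gap}) for $I=\{x_1=0\}$.
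\end{proof}

Now suppose that Lemma~\ref{pair} fails, say for $I_1=\{x_1=0\}$ and $I_2=\{x_2=0\}$. Write $J_{ab}$ and $J_{abc}$ for the sections obtained by fixing the first two or three coordinates. The sets $C=\bigcup_{b\ne0}J_{0b}$ and $D=\bigcup_{a\ne0}J_{a0}$ are separated and have measure greater than $\tau$. We may assume that the star given by Claim~\ref{cross} is $I_3=\{x_3=0\}$.

For $i\le3$, let $\beta_i$ be the density of $J$ among the points where $x_i$ is the only zero of $(x_1,x_2,x_3)$. Let $1-\delta_i$ be its density where $x_i$ is the only nonzero entry, and $\beta_0$ its density where all three are nonzero. For $\{i,j,k\}=\{1,2,3\}$, the inequality $\mu(J\setminus I_i)>p^2q$ reads
\begin{equation}\label{deficit}
\delta_i<s(\beta_j+\beta_k)+s^2\beta_0.
\end{equation}
By the choice of $I_3$, we have $\beta_1,\beta_2<p^3$. Since $p(1-\delta_2)+q\beta_1>\tau=p(1-q^3)+qp^3$, it follows that $\delta_2<q^3$, and likewise $\delta_1<q^3$. Put $\delta=\max(\delta_1,\delta_2)$.

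Choose nonzero $a_1,a_2$ for which $J_{a_100}$ and $J_{0a_20}$ are largest. Both have measure at least $1-\delta$, so (\ref{iso2}) gives $\beta_1,\beta_2\le\lambda^3\delta$. Consider a section $J_{abc}$ with $a,b,c\ne0$. Unless $(a,b)=(a_1,a_2)$, it is separated from one of these two sets, and has measure at most $\lambda^3\delta$. The exceptional sections form a $1/s^2$ fraction. They are separated from the second largest of the sets $J_{a00}$, $a\ne0$, which has measure at least $1-\frac s{s-1}\delta$. As $\frac s{s-1}\delta\le q$, by (\ref{iso2}) they have measure at most $\delta/(s-1)$. Hence
$$s^2\beta_0\le\Big(\lambda+\frac1{s-1}\Big)\delta.$$
Now (\ref{deficit}) gives $\delta_3<(2\lambda^2+\lambda+\frac1{s-1})\delta\le\delta$. So $\beta_3\le\lambda^3\delta$ as well, and the same computation gives $\delta_1<\delta$ and $\delta_2<\delta$. This contradicts the definition of $\delta$. \qed

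\section{Future Directions}\label{future}

Theorem~\ref{th2} fails for $r=3$, because of a six-point example known from set systems (see~\cite{Hu,Ku,Zh}). The ten triples of the $2$-$(6,3,2)$ design intersect pairwise, and every $4$-set contains one of them. The vectors of $\Z_3^6$ whose zero set contains one of these triples form an independent set of diversity
$$\frac{5\cdot8+5\cdot4+2}{729}=\frac{62}{729}>\frac2{27}.$$
We do not know whether this is the largest diversity in powers of $K_3$. For $r=4$ the same construction reaches $61/64$ of the diversity of the majority set. This, and the theorem of~\cite{Zh}, suggest that $r=3$ is the only exception.

\begin{conjecture}
Theorem~\ref{th2} also holds for $r=4$ and $r=5$.
\end{conjecture}

The conjecture would extend Corollary~\ref{cor} to all $\alpha$ for these two values of $r$. Our proof discards the variance of $\ell$ under $\nu$ and the weight above the third level. To reach $r=5$ by this method, one would need a lower bound on a combination of the two.

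\end{document}
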